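\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[all,cmtip]{xy}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\Ka}{K^{\rm an}}
\newcommand{\ka}{k^{\rm an}}
\newcommand{\Kco}{K^{\rm cont}}
\newcommand{\KGLa}{K^{{\rm GL},{\rm an}}}
\newcommand{\KVa}{KV^{\rm an}}
\newcommand{\BGL}{\mathrm{BGL}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Db}{D^{b}}
\newcommand{\Cech}{\check C}
\newcommand{\prolim}[1]{\underset{#1}{\text{\rm ``lim''}}\,}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
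\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Tw}{Tw}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Analytic and continuous \textit{K}-theory of regular Tate rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kerz, Saito and Tamme which identifies
analytic with continuous $K$-theory for a Tate ring admitting a regular model.
Pro-cdh descent is replaced by an elementary rigidity property of singularity
categories, and the comparison map comes from an explicit simplicial resolution.
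Combined with a theorem of Aoki, the same argument applies to every regular
affinoid algebra over a complete discretely valued field, without assuming
resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to derive the main results of Kerz, Saito and
Tamme~\cite{KST} from the classical theorems of algebraic $K$-theory. We begin with
the definitions and the statements. The method, and what it owes to earlier work,
is explained in Subsection~\ref{intro:method}.

\subsection{Continuous and analytic \textit{K}-theory}

A \emph{Tate ring} is a commutative topological ring $A=R[1/\pi]$, where $R\subset A$
is an open subring which carries the $\pi$-adic topology and is complete. Such an $R$
is called a \emph{ring of definition}. We fix a non-archimedean ring norm on $A$ which
defines the topology and satisfies $\|\pi x\|=\|\pi\|\,\|x\|$. Examples are the gauge
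norm of $R$ and, for an affinoid algebra with $\pi$ in the ground field, any residue norm.

Write $K$ for non-connective algebraic $K$-theory and $\bar K$ for $K$-theory with
support in $(\pi)$. \emph{Continuous $K$-theory}, which goes back to
Morrow~\cite{Morrow}, is given by the pro-spectra
\[
\Kco(A;R)=\prolim{j}\cofib\big(\bar K(R)\to K(R/\pi^j)\big)
\]
and $\Kco(A)=\colim_R \Kco(A;R)$, where $R$ runs through the rings of definition.

The analytic theories of \cite{KST} are built from the simplicial rings
\[
A\langle\Delta_{\pi^j}\rangle\colon\quad
[m]\mapsto A\langle t_0,\dots,t_m\rangle/(t_0+\dots+t_m-\pi^j),\qquad j\ge1,
\]
which form a tower via $t_i\mapsto \pi t_i$. In the coordinates $\pi^{-j}t_i$ these
are the functions on the standard simplices of radius $\|\pi\|^{-j}$. Applying
functors degree-wise and writing $|-|$ for geometric realization, one sets
\begin{align*}
\ka(A)&=\prolim{j}\big|\tau_{\ge0}K(A\langle\Delta_{\pi^j}\rangle)\big|,\\
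\KGLa(A)&=\prolim{j}\big|\tau_{\ge1}K(A\langle\Delta_{\pi^j}\rangle)\big|,\\
\KVa(A)&=\prolim{j}\big|\BGL(A\langle\Delta_{\pi^j}\rangle)\big|.
\end{align*}
\emph{Analytic $K$-theory} is $\Ka=(\KGLa)^B$, where $(-)^B$ is the Bass construction
recalled in Subsection~\ref{sec:bass}. A subscript $i$ denotes the $i$-th homotopy
pro-group.

\subsection{Results}

We consider two conditions on a Tate ring $A$.
\begin{itemize}
\item[$(\dagger)_A$] Some noetherian ring of definition $R$ admits a proper morphism
$X\to\Spec(R)$, with $X$ regular, which becomes an isomorphism after inverting $\pi$.
\item[$(*)_A$] Some ring of definition $R$ is quasi-excellent (in particular
noetherian) and of finite Krull dimension.
\end{itemize}

\begin{thm}\label{thm:main}
Let $A$ be a regular Tate ring satisfying $(\dagger)_A$ or $(*)_A$, and let $R$ be as
in that condition. There are natural weak equivalences of pro-spectra
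\[
\Kco(A;R)\xrightarrow{\simeq}\Kco(A)\xrightarrow{\simeq}\Ka(A)
\quad\text{and}\quad
\tau_{\ge0}\Kco(A;R)\xrightarrow{\simeq}\ka(A).
\]
\end{thm}

Let $A(r)$ be the set of elements of norm $<r$. Let $\GL(A)_\rho$ be the subgroup of
$\GL(A)$ generated by the matrices $g$ with $\|(g-1)^n\|\rho^n\to0$.

\begin{thm}\label{thm:properties}
For $A$ as in Theorem~\ref{thm:main} the following hold in the category of pro-groups.
\begin{itemize}
\item[(i)] $\ka_0(A)\cong K_0(A)$.
\item[(ii)] $\ka_1(A)\cong\prolim{0<r<1}K_1(A)/(1+A(r))\cong
\prolim{\rho>1}\GL(A)/\GL(A)_\rho$.
\item[(iii)] The canonical map $\KVa_i(A)\to\ka_i(A)$ is an isomorphism for $i>0$.
\item[(iv)] For $i>0$ one has a natural exact sequence
\[
0\to\ka_i(A)\to\ka_i(A\langle t\rangle)\oplus\ka_i(A\langle t^{-1}\rangle)
\to\ka_i(A\langle t^{\pm1}\rangle)\to\ka_{i-1}(A)\to0,
\]
whose surjection is split by the product with $t$.
\end{itemize}
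\end{thm}

Under $(\dagger)_A$ these are Theorems~1.1, 1.3 and~6.19 of \cite{KST}. The case
$(*)_A$ appears to be new. It covers all regular affinoid algebras over a complete
discretely valued field, in any residue characteristic, because a noetherian
$\pi$-adically complete ring $R$ is quasi-excellent as soon as $R/\pi$ is~\cite{KS}.

\subsection{Method and earlier work}\label{intro:method}

As in \cite{KST}, the central point is that for large $n$ the substitutions
$t\mapsto\pi^nt$ and $t\mapsto0$ agree on $K_i(R[t])$. For a single class this follows
from Vorst's localization theorem~\cite{Vorst}. The difficulty is to find one $n$ for
all classes. In \cite[Cor.~4.7]{KST} this is deduced from pro-cdh
descent~\cite[Thm.~A]{KST-Weibel}. The later papers \cite{KST2,DYZ} identify $\Ka$ with
the $\mathbb A^1$-localization of $\Kco$. For homotopy invariance of $\Kco$ on regular
spaces, \cite{DYZ} appeals to \cite{KST} and records the case without regular models
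as an open problem; compare Remark~\ref{rmk:homotopy}. A related bound on the exponent
of $NK$-groups, again assuming resolution of singularities, is due to
Morrow~\cite[App.]{CPT}.

Our proof rests on three observations.
\begin{enumerate}
\item A class in $K_i$ of the singularity category is given by a finite diagram of
dimension $i+1$. If an element $a$ kills the entries of the diagram, then $a^{i+2}$
kills the diagram itself, which is therefore determined by its reduction modulo
$a^{2i+4}$. This gives the uniform $n$ and replaces pro-cdh descent.
\item After an isomorphism of pro-objects, $R\langle\Delta_{\pi^j}\rangle$ is a
simplicial resolution of $R/\pi^j$ by power series rings. So the comparison map can be
constructed for one $j$ at a time, without the homotopy theory of pro-spaces.
\item The isomorphism $K_0(A)\cong\Kco_0(A)$ comes down to lifting an idempotent. This
replaces the use of Gruson's results and of GAGA.
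\end{enumerate}
Under $(\dagger)_A$ we use neither pro-excision nor excellence, and we make no
assumption on the dimension. The case $(*)_A$ has one additional input, Aoki's strong
generation theorem~\cite{Aoki}.

Several ingredients have antecedents. Lemma~\ref{lem:maranda} is a triangulated form
of Maranda's theorem on lattices~\cite{Maranda}. The use of strong generators to
produce annihilators is known from Iyengar and Takahashi~\cite{IT}. The category $\cE$
in Lemma~\ref{lem:E} is modelled on the gluing of Kuznetsov and Lunts~\cite{KL} and on
Tamme's lax pullback~\cite{Tamme}. Lemma~\ref{lem:low} follows the idea of Drinfeld's
proof that $K_{-1}$ vanishes Nisnevich locally~\cite{Drinfeld}.
Proposition~\ref{prop:levelwise} is in the spirit of Goodwillie's degree-wise
computation of relative $K$-theory~\cite{Goodwillie}, and it is a level-wise version of
\cite[Thm.~6.9]{KST}. The formal arguments in Lemma~\ref{lem:bass} and
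Proposition~\ref{prop:KV}(i) are essentially those of \cite{KST}; we include their
proofs.

\subsection{Overview of sections}

Section~\ref{sec:prelim} lists the general results that we use.
Section~\ref{sec:alg} contains the main argument, observation~(1).
Section~\ref{sec:cont} treats the low degrees and the delooping of continuous
$K$-theory. Theorem~\ref{thm:main} is proved in Section~\ref{sec:an}, and
Section~\ref{sec:KV} deals with $\KVa$.

\begin{proof}[Proof of Theorem~\ref{thm:properties}]
Theorem~\ref{thm:theta} identifies $\ka_i$ with $\Kco_i$ for $i\ge0$, for $A$ as well
as for $A\langle t\rangle$, $A\langle t^{-1}\rangle$ and $A\langle t^{\pm1}\rangle$.
Hence (iv) follows from Lemma~\ref{lem:bass}(i). The systems $\pi^jR$ and $A(r)$ are
cofinal in each other, so (i) and the first half of (ii) follow from
Corollary~\ref{cor:low}. The remaining assertions are Proposition~\ref{prop:KV}.
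\end{proof}


\section{Preliminaries}\label{sec:prelim}

\subsection{Pro-spectra}\label{sec:pro}

Let $\Sp^+\subset\Sp$ denote the spectra which are bounded above. A map of
pro-spectra is a \emph{weak equivalence} if it is inverted by the functor
\[
\Pro(\Sp)\to\Pro(\Sp^+),\qquad \prolim{j}X_j\mapsto\prolim{j,n}\tau_{\le n}X_j .
\]
This functor is left adjoint to the inclusion, so weak equivalences are stable under
colimits and finite limits. By induction along the Postnikov tower, a map of towers of
connective spectra is a weak equivalence if it is an isomorphism on all homotopy
pro-groups. Finite limits and colimits of pro-spectra are formed level-wise. The
inclusion $\Sp\to\Pro(\Sp)$ preserves all colimits, being left adjoint to $\lim$.

\subsection{The \textit{Q}-construction}\label{sec:Q}

For a poset $P$ let $\Tw(P)$ be the poset of pairs $(p,q)$ with $p\le q$, where
$(p,q)\le(p',q')$ means $p\le p'\le q'\le q$. Let $\cC$ be an exact category or a
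small stable $\infty$-category, given as a quasi-category. An $n$-simplex of the
simplicial set $Q\cC$ is a diagram $x\colon\Tw([n])\to\cC$ in which all squares
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@R-2ex{
x(p,q)\ar[r]\ar[d]&x(p',q)\ar[d]\\ x(p,q')\ar[r]&x(p',q')}}
\end{equation}
are cartesian. For an exact category, the horizontal arrows are also required to be
admissible monomorphisms and the vertical ones admissible epimorphisms. Then $Q\cC$ is
a connected $H$-space, and $\pi_{i+1}Q\cC$ is the connective $K$-group $K_i(\cC)$; see
\cite[\S2]{Quillen}, \cite[\S1.9]{Waldhausen} and \cite{Barwick,HLS}. For a ring $B$ the
map $Q\Vect(B)\to Q\Perf(B)$ is a weak equivalence \cite[Thm.~1.11.7]{TT}.

A simplicial map from the nerve of $P$ to $Q\cC$ is the same as a diagram
$\Tw(P)\to\cC$ satisfying these conditions. Indeed, the entries of a chain in $\Tw(P)$
form a chain in $P$. Each step of a strict chain in $\Tw(P)$ drops at least one entry,
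so $\dim\Tw(P)\le\dim P$, where $\dim$ is the dimension of the nerve.

\subsection{Classical theorems}

Besides the plus construction and basic facts about $K_1$, $K_0$ and negative
$K$-groups \cite{Kbook}, we use the following.
\begin{itemize}
\item[(K1)] \emph{Additivity} \cite[\S3]{Quillen}. For a short exact sequence
$0\to F'\to F\to F''\to0$ of exact functors between exact categories,
$F_*=F'_*+F''_*$ on $K$-groups.
\item[(K2)] \emph{Homotopy invariance} \cite[\S\S6,7]{Quillen}. For a noetherian ring
$B$ one has $G_i(B)\cong G_i(B[t])$. For a regular separated noetherian scheme $X$ one
has $K_i(\Vect X)\cong K_i(\Vect X[t])$.
\item[(K3)] \emph{Localization} \cite[Thm.~1.6.4]{Waldhausen}, \cite[Thm.~6.1]{HLS}.
For a thick subcategory $\cC$ of a small stable $\infty$-category $\cD$, the sequence
$Q\cC\to Q\cD\to Q(\cD/\cC)$ is a fibre sequence.
\item[(K4)] \emph{Supports} \cite[Thms.~7.1, 7.4]{TT}. For $\pi\in B$ there is a fibre
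sequence $\bar K(B)\to K(B)\to K(B[1/\pi])$. If $B$ is noetherian, $\bar K(B)$ is
unchanged by $\pi$-adic completion.
\item[(K5)] \emph{Fundamental theorem} \cite[Thm.~6.6]{TT}. For $E=K$ or $\bar K$, the
product with $t$, a map $E(B)\to\Omega E(B[t^{\pm1}])$, induces an equivalence
\[
E(B)\xrightarrow{\simeq}
\fib\big(E(B[t])\sqcup_{E(B)}E(B[t^{-1}])\to E(B[t^{\pm1}])\big).
\]
In particular, $K_{i-1}(B)$ is a natural summand of $K_i(B[t^{\pm1}])$.
\end{itemize}


\section{Pro-homotopy invariance for algebraic \textit{K}-theory}\label{sec:alg}

In this section $B$ is a commutative noetherian ring and $\pi\in B$ is a non-zero
divisor such that $B[1/\pi]$ is regular.

\begin{defn}\label{def:good}
We call $B$ \emph{good} if one of the following holds.
\begin{itemize}
\item[$(\dagger)$] There is a proper morphism $p\colon X\to\Spec(B)$, with $X$ regular,
which is an isomorphism over $\Spec(B[1/\pi])$.
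\item[$(*)$] $B$ is quasi-excellent of finite Krull dimension.
\end{itemize}
\end{defn}

Each condition is inherited by polynomial and Laurent polynomial rings. In
$(\dagger)$ the scheme $X$ is a disjoint union of integral schemes. We always discard
those on which $\pi=0$, so that $\cO_X$ has no $\pi$-torsion.

Fix $m\ge0$ and put $B'=B[t_1,\dots,t_m]$. For $c\in B$ let $\phi_c$ denote the
$B$-algebra endomorphism of $B'$ which multiplies each variable by $c$, and also the
maps it induces on $K$-groups. Thus $\phi_c\phi_{c'}=\phi_{cc'}$.

\begin{prop}\label{prop:key}
Let $B$ be good and $i\in\Z$. Then $\phi_{\pi^n}=\phi_0$ on $K_i(B')$ for some $n$, and
\[
\bar K_i(B)\to\prolim{\phi_\pi}\bar K_i(B')
\]
is an isomorphism of pro-groups.
\end{prop}

The proof takes place in the \emph{singularity category}
\[
\cS=\Db(B')/\Perf(B'),
\]
where $\Db(B')$ is the stable $\infty$-category of complexes with bounded, finitely
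generated cohomology. The map $\phi_c$ has finite Tor-dimension: by means of its graph
it factors as a polynomial extension followed by the quotient by a regular sequence.
Hence derived base change along $\phi_c$ defines $B$-linear exact endofunctors
$\phi_c^*$ of $\Db(B')$ and of $\cS$.

\subsection{Rigidity}

Let $\cC$ be a $B$-linear stable $\infty$-category, i.e.\ a module over $\Perf(B)$. The
letters $a,b$ denote powers of $\pi$. We say that $a$ \emph{kills} $x\in\cC$ if
$a\cdot\mathrm{id}_x$ vanishes in the homotopy category. This property passes to finite
sums, shifts and summands. If $x'\to x\to x''$ is a fibre sequence, $a$ kills $x'$ and
$b$ kills $x''$, then $ab$ kills $x$, because $b\cdot\mathrm{id}_x$ factors through
$x'$. We write $x/b=x\otimes_BB/b$ for the cofibre of $b$ on $x$.

\begin{lem}\label{lem:diagram}
Let $J$ be a finite poset of dimension $\le d$. If $a$ kills every value of a diagram
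$x\colon J\to\cC$, then $a^{d+1}$ kills $x$ in $\Fun(J,\cC)$.
\end{lem}

\begin{proof}
Let $J'\subset J$ be the set of maximal elements. There is a fibre sequence
$x'\to x\to x''$, where $x'$ is the left Kan extension of $x|_{J'}$ and $x''$ is the
right Kan extension of $x|_{J\setminus J'}$. Both Kan extensions are extensions by
zero, and they are $B$-linear functors. Since $J'$ is discrete, $a$ kills $x'$. By
induction on $d$, $a^d$ kills $x''$.
\end{proof}

\begin{lem}\label{lem:maranda}
Suppose that $b$ kills $x,y\in\cC$. If the reduction maps $x/b^2\to x/b$ and
$y/b^2\to y/b$ are isomorphic as arrows of the homotopy category, then $x\simeq y$.
\end{lem}

\begin{proof}
Consider the map of exact triangles
\[
\xymatrix@R-1.5ex{
x\ar[r]^{b^2}\ar[d]_b&x\ar[r]^-{\iota_2}\ar@{=}[d]&x/b^2\ar[r]^-{\partial_2}\ar[d]^r
&x[1]\ar[d]^b\\
x\ar[r]^{b}&x\ar[r]^-{\iota_1}&x/b\ar[r]^-{\partial_1}&x[1].}
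\]
As $b$ kills $x$, the map $\iota_1$ is a monomorphism and $\partial_1r=0$. So
$r=\iota_1s$ for some $s$. From $r\iota_2=\iota_1$ we get $s\iota_2=\mathrm{id}$.
Therefore $x$ represents the image of $\Hom(-,x/b^2)\to\Hom(-,x/b)$. The same holds for
$y$, and the Yoneda lemma applies.
\end{proof}

Let $Q_a\cS\subset Q\cS$ be the simplicial subset of those diagrams whose values are
all killed by $a$. It contains $Q_1\cS$, which consists of the diagrams of zero objects
and is contractible.

\begin{lem}[Rigidity]\label{lem:rigidity}
Let $d\ge1$ and $c=a^{2d+2}$. Then $\phi_c$ and $\phi_0$ agree on the image of
$\pi_dQ_a\cS\to\pi_dQ\cS$.
\end{lem}

\begin{proof}
As $Q\cS$ is a connected $H$-space, we may work with free homotopy classes. By
simplicial approximation, a class in the image is represented by a simplicial map from
an iterated barycentric subdivision of $\partial\Delta^{d+1}$ to $Q_a\cS$. This
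subdivision is the nerve of a finite poset $P$ of dimension $d$. So the class is given
by a diagram
\[
x\colon J=\Tw(P)\to\cS
\]
whose values are killed by $a$. The values of $\phi_c^*x$ and $\phi_0^*x$ are killed by
$a$ as well. By Lemma~\ref{lem:diagram}, $b=a^{d+1}$ kills both of these diagrams.

For $M\in\Db(B')$, the arrow $(\phi_c^*M)/b^2\to(\phi_c^*M)/b$ is the derived tensor
product of $M$ with the map of $B'$-bimodules $B'/b^2\to B'/b$, where $B'$ acts on one
side through $\phi_c$. Since $c=b^2$, this is the same map of bimodules as the one
obtained from $\phi_0$. The two resulting functors $\Db(B')\to\Fun([1],\cS)$ are thus
equivalent. By the universal property of the localization, so are the induced functors
on $\cS$. We can therefore apply Lemma~\ref{lem:maranda} in $\Fun(J,\cS)$ and obtain an
equivalence $h\colon J\times[1]\to\cS$ from $\phi_c^*x$ to $\phi_0^*x$.

Let $\Tw([1])\to[1]$ send $(1,1)$ to $1$ and the other two elements to $0$. In the
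diagram
\[
\Tw(P\times[1])=J\times\Tw([1])\to J\times[1]\xrightarrow{h}\cS
\]
the squares \eqref{eq:square} are cartesian, because $h$ is an equivalence. It defines
a homotopy between the two maps $P\to Q\cS$ given by $\phi_c^*x$ and $\phi_0^*x$.
\end{proof}

\subsection{Bounded torsion}

To apply Lemma~\ref{lem:rigidity} we need one $a$ for all the relevant classes. We
start with a single object.

\begin{lem}\label{lem:single}
Let $H$ be a noetherian $B$-algebra with $H[1/\pi]$ regular, and let $M\in\Db(H)$. For
some $k$ the map $\pi^k\colon M\to M$ factors through a bounded complex of finite free
$H$-modules.
\end{lem}

\begin{proof}
Represent $M$ by a bounded above complex $G$ of finite free modules, and let $G_n$ be
the subcomplex in degrees $\ge-n$. Since $M[1/\pi]$ is perfect, for large $n$ the
morphism $\epsilon\colon G\to G/G_n$ of $\Db(H)$ vanishes after inverting $\pi$.
Morphism groups in $\Db(H)$ commute with localization, so $\pi^k\epsilon=0$ for some
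$k$. Then $\pi^k$ factors through $G_n$.
\end{proof}

\begin{lem}\label{lem:E}
Let $B$ be good. There are a power $a$ of $\pi$, an exact category $\cE$, an exact
functor $\iota\colon\Vect(B')\to\cE$, and an exact functor $F$ from $\cE$ to bounded
complexes of $B'$-modules with finitely generated cohomology, such that:
\begin{itemize}
\item[(i)] $F\iota(M)$ is naturally quasi-isomorphic to $M$;
\item[(ii)] $\iota_*\phi_a=\iota_*\phi_0\colon K_i(B')\to K_i(\cE)$ for all $i\ge0$;
\item[(iii)] $a$ kills $F(E)$ in $\cS$ for every $E\in\cE$.
\end{itemize}
\end{lem}

Both (ii) and (iii) persist when $a$ is replaced by a higher power of $\pi$, so they
can be arranged separately.

\begin{proof}[Proof in case $(\dagger)$]
Cover $X$ by $r$ affine open subsets. Write $\Cech$ for the alternating \v Cech complex
of this covering, and also of the induced covering of $X'=X\otimes_BB'$. It lives in
degrees $0,\dots,r-1$. The idea is to take $\cE=\Vect(X')$ and $F=\Cech$. This needs a
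correction, because $\Cech(\cO_X)$ need not be a resolution of $B$.

Put $\Cech^k=\Cech^k(\cO_X)$ and augment the complex by $\Cech^{-1}=B$. The augmented
complex has no $\pi$-torsion. Its cohomology is finitely generated and vanishes after
inverting $\pi$, so it is annihilated by a power $w$ of $\pi$. Define a subcomplex
$Z\subset\Cech(\cO_X)$ by
\[
Z^k=w^{k+1}\Cech^k+w^kd\Cech^{k-1}\qquad(k\ge0).
\]
The injection $B\to Z$ is a quasi-isomorphism. Indeed, if $z=w^{k+1}x+w^kdy$ is a
cocycle, then $dx=0$, so $wx=dy'$ for some $y'$, and $z=d(w^k(y+y'))$. The complex
$T=\Cech(\cO_X)/Z$ is annihilated by $w^r$ and has finitely generated cohomology.

Let $\cE$ be the category of triples $(V,N,u)$, where $V\in\Vect(X')$,
$N\in\Vect(B'/w^r)$, and
\[
u\colon\Cech(V)\to N\otimes_BT
\]
is a map of complexes of $B'$-modules. The source and target of $u$ are exact functors
of $V$ and $N$, respectively. Hence $\cE$ is an exact category with component-wise
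exact sequences, and the mapping fibre of $u$ defines an exact functor $F$. Its values
have finitely generated cohomology because $p$ is proper. Let
$\iota(M)=(p^*M,M/w^r,u_M)$, where
\[
u_M\colon M\otimes_B\Cech(\cO_X)\to M\otimes_BT
\]
is the projection.

(i) The map $u_M$ is surjective, and its kernel $M\otimes_BZ$ is a resolution of $M$.

(ii) There is a natural exact sequence
\[
0\to(0,M/w^r,0)\to\iota(M)\to(p^*M,0,0)\to0.
\]
By (K1), $\iota_*$ is the sum of a map which factors through $K_i(B'/w^r)$ and a map
which factors through $K_i(\Vect X')$. On the first group $\phi_{w^r}=\phi_0$. On the
second group every $\phi_c$ is the identity, by (K2).

(iii) In the derived category $D(B')$ of all modules, let $\cP$ be the triangulated
subcategory given by the bounded complexes of free modules of arbitrary rank. Let $S$
be the coordinate ring of one of the finitely many intersections in the covering of
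$X'$. Write $S$ as a quotient of a polynomial ring $H$ in finitely many variables over
$B'$. Since $H$ is free over $B'$, Lemma~\ref{lem:single} for the $H$-module $S$ shows
that a power of $\pi$ kills $S$ in $D(B')/\cP$. Choose one power $b$ which works for
all $S$.

Each term of $\Cech(V)$ is a finite sum of finitely generated projective modules over
such rings $S$. So in $D(B')/\cP$ each term is killed by $b$, the complex $\Cech(V)$ is
killed by $b^r$, and $F(E)$ is killed by $a=b^rw^r$, for every $E=(V,N,u)$. This means
that $a\cdot\mathrm{id}_{F(E)}$ factors through a bounded complex $L$ of free modules.

Finally, represent $F(E)$ by a bounded above complex $G$ of finite free modules. The
map $F(E)\to L$ is then given by a chain map $G\to L$. Since $L$ is bounded, the image
lies in a subcomplex spanned by finitely many basis elements. This subcomplex is
perfect, so $a$ kills $F(E)$ in $\cS$.
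\end{proof}

\begin{proof}[Proof in case $(*)$]
Let $\cE$ be the category of finitely generated $B'$-modules, and let $\iota$ and $F$
be the inclusions. By (K2) every $\phi_c$ is the identity on $G_i(B')$, which gives
(ii). The ring $B'$ is quasi-excellent of finite dimension. For such a ring, the Main
Theorem of \cite{Aoki} provides $G\in\Db(B')$ and an integer $r$ such that every object
of $\Db(B')$ is obtained from $G$ by finite sums, shifts, summands and at most $r$
cones. By Lemma~\ref{lem:single} some $\pi^k$ kills $G$ in $\cS$. Then $\pi^{k(r+1)}$
kills every object of $\cS$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Assume first that $i\ge0$, and take $a,\cE,\iota,F$ from Lemma~\ref{lem:E}. Given
$\gamma\in K_i(B')$, set $\alpha=\phi_a\gamma-\phi_0\gamma$. By (ii), $\alpha$ is the
boundary of an element in the relative homotopy group $\pi_{i+2}(Q\cE,Q\Vect(B'))$.
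Let $\beta$ be the image of this element under
\begin{align*}
\pi_{i+2}(Q\cE,Q\Vect(B'))&\xrightarrow{F}\pi_{i+2}(Q\Db(B'),Q\Perf(B'))\\
&\xrightarrow{\cong}\pi_{i+2}(Q\cS,Q_1\cS)=\pi_{i+2}Q\cS,
\end{align*}
where the isomorphism is (K3). By (i), the boundary map
$\partial\colon\pi_{i+2}Q\cS\to K_i(B')$ sends $\beta$ to $\alpha$. By (iii), $\beta$
comes from $\pi_{i+2}(Q_a\cS,Q_1\cS)=\pi_{i+2}Q_a\cS$.

Lemma~\ref{lem:rigidity} now gives $\phi_c\beta=\phi_0\beta$ for $c=a^{2i+6}$. Since
$\partial$ is natural, we find
\[
\phi_{ca}\gamma-\phi_0\gamma=\phi_c\alpha=\phi_0\alpha=0.
\]
As $ca=a^{2i+7}$ does not depend on $\gamma$, this proves the first assertion for
$i\ge0$. For $i<0$ it follows by descending induction from (K5), because
$B[x^{\pm1}]$ is again good.

The ring $B[1/\pi]$ is regular, so $K(B[1/\pi])\simeq K(B'[1/\pi])$. By (K4), the
kernel of the idempotent $\phi_0$ on $\bar K_i(B')$ is therefore isomorphic to its
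kernel on $K_i(B')$. Hence $\phi_\pi$ is nilpotent on this complement of
$\bar K_i(B)$, which is the second assertion. \qed

\begin{rmk}\label{rmk:homotopy}
Let $R$ be a good ring of definition of $A$. The substitutions $t\mapsto\pi^jt$ and
$t\mapsto0$ agree modulo $\pi^j$. So Proposition~\ref{prop:key}, (K4) and the five
lemma give, for all $i\in\Z$,
\[
\Kco_i(A;R)\cong\prolim{t\mapsto\pi t}\Kco_i(A\langle t\rangle;R\langle t\rangle).
\]
\end{rmk}


\section{Continuous \textit{K}-theory}\label{sec:cont}

From now on $R$ is a noetherian $\pi$-adically complete ring without $\pi$-torsion, and
$A=R[1/\pi]$. For an $R$-algebra $S$ and an ideal $I\subset S$ put
\begin{align*}
C(S,I)&=\cofib(\bar K(S)\to K(S/I)),\\
K(S,I)&=\fib(K(S)\to K(S/I)).
\end{align*}
Thus $\Kco(A;R)$ is the tower of the spectra $C(R,\pi^jR)$. By (K4) there is a natural
fibre sequence
\begin{equation}\label{eq:fibre}
K(S,I)\to K(S[1/\pi])\to C(S,I).
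\end{equation}

\subsection{Low degrees}

\begin{lem}\label{lem:low}
If $S$ is $I$-adically complete, then $K_0(S,I)=K_{-1}(S,I)=0$, and the image of
$K_1(S,I)$ in $K_1(S)$ is $1+I$.
\end{lem}

\begin{proof}
The map $K_1(S)\to K_1(S/I)$ is surjective with kernel $1+I$, and $K_0(S)\to K_0(S/I)$
is bijective \cite[Lemmas~III.2.4, II.2.2]{Kbook}. It remains to prove that
$K_{-1}(S)\to K_{-1}(S/I)$ is injective.

Let $\Gamma S$ be the ring of countable matrices over $S$ with finitely many non-zero
entries in each row and each column. Let $\Sigma S$ be its quotient by the ideal of
finite matrices. Recall that $K_0(\Gamma S)=0$ and $K_{-1}(S)=K_0(\Sigma S)$
\cite[Sec.~III.4]{Kbook}. Write an element of the kernel as $[e]-[e_0]$, where
$e\in\Mat_n(\Sigma S)$ is idempotent and $e_0$ is diagonal with entries $0$ and $1$.
After stabilization, $e$ and $e_0$ are conjugate over $\Sigma(S/I)$ by a product of
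elementary matrices. This product lifts to $\Sigma S$, so we may assume that $e$ maps
to $e_0$ over $\Sigma(S/I)$.

Lift $e$ to $f\in\Mat_n(\Gamma S)$. After changing $f$ by a finite matrix, all entries
of $f-e_0$ lie in $I$. Then $\delta=f^2-f$ is a finite matrix with entries in $I$. The
power series
\[
h(z)=\tfrac12\big((1+4z)^{-1/2}-1\big)=\sum_{k\ge1}(-1)^k\binom{2k-1}{k}z^k
\]
has integer coefficients and satisfies $(1+4z)(h+h^2)=-z$. By completeness, $h(\delta)$
converges to a finite matrix, which commutes with $f$. Since $(2f-1)^2=1+4\delta$, the
lift $f'=f+(2f-1)h(\delta)$ of $e$ satisfies
\[
f'^2-f'=\delta+(1+4\delta)\big(h(\delta)+h(\delta)^2\big)=0.
\]
So $[e]-[e_0]$ comes from $K_0(\Gamma S)=0$.
\end{proof}

The long exact sequence of \eqref{eq:fibre} for $(S,I)=(R,\pi^jR)$ now gives:

\begin{cor}\label{cor:low}
The map $K(A)\to\Kco(A;R)$ induces isomorphisms
\[
K_0(A)\cong\Kco_0(A;R),\qquad\prolim{j}K_1(A)/(1+\pi^jR)\cong\Kco_1(A;R).
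\]
\end{cor}

\subsection{The Bass construction}\label{sec:bass}

Let $E$ be a functor from rings $R$ as above to pro-spectra which is a module over
connective $K$-theory. Set $LE(R)=\Omega E(R\langle t^{\pm1}\rangle)$ and
\[
\Lambda E(R)=\fib\big(E(R\langle t\rangle)\sqcup_{E(R)}E(R\langle t^{-1}\rangle)
\to E(R\langle t^{\pm1}\rangle)\big).
\]
Let $\lambda\colon E\to LE\xrightarrow{\partial}\Lambda E$ be the product with $t$
followed by the boundary map. The Bass construction of \cite[Sec.~4.4]{KST} is
\[
E^B=\colim\big(E\xrightarrow{\lambda}\Lambda E\xrightarrow{\Lambda\lambda}
\Lambda^2E\to\cdots\big).
\]
By Subsection~\ref{sec:pro} it preserves fibre sequences and weak equivalences. In the
next lemma $\Kco$ stands for the functor $R\mapsto\Kco(R[1/\pi];R)$.

\begin{lem}\label{lem:bass}\mbox{}
\begin{itemize}
\item[(i)] The map $\lambda\colon\Kco\to\Lambda\Kco$ is an equivalence. The split exact
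sequence of Theorem~\ref{thm:properties}(iv) holds for $\Kco$ and all $i\in\Z$.
\item[(ii)] The maps $(\tau_{\ge1}\Kco)^B\to(\Kco)^B\leftarrow\Kco$ are equivalences.
\end{itemize}
\end{lem}

\begin{proof}
(i) By (K4) and (K5), $\lambda$ is an equivalence for the functors $\bar K$ and
$K(-/\pi^j)$, hence for $E=\Kco$. Since $R\to R\langle t\rangle$ has a retraction, the
map $E_i(R)\to E_i(R\langle t\rangle)\oplus E_i(R\langle t^{-1}\rangle)$ is injective,
and its cokernel is $\pi_i$ of the pushout in the definition of $\Lambda E$. The
boundary map
\[
E_i(R\langle t^{\pm1}\rangle)\to\pi_{i-1}\Lambda E(R)\cong E_{i-1}(R)
\]
is split by the product with $t$. So the long exact sequence of the fibre breaks up
into the asserted sequences.

(ii) The right-hand map is an equivalence by (i). For the left-hand map we have to
show that $E^B=0$ for $E=\tau_{\le0}\Kco$. The map $K(R/\pi^{j+1})\to K(R/\pi^j)$ is
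bijective on $\pi_i$ for $i\le0$ and surjective on $\pi_1$, so its fibre lies in
$\Sp_{\ge1}$. The map $C(R,\pi^{j+1}R)\to C(R,\pi^jR)$ has the same fibre. Hence $E$
takes values in constant pro-spectra, and $E^B$ can be computed in $\Sp$.

Since $\partial\colon L\to\Lambda$ is a natural transformation, the transition map
$\Lambda^kE\to\Lambda^{k+n}E$ factors through $\Lambda^kL^nE$. The homotopy groups of
the latter vanish in degrees $>k-n$. Thus every element of $\pi_i\Lambda^kE(R)$ dies in
the colimit.
\end{proof}


\section{Analytic \textit{K}-theory}\label{sec:an}

\subsection{Formal simplices}

For $j\ge1$ define a simplicial ring $R^{(j)}$, with the usual faces and degeneracies,
and a simplicial ideal $I^{(j)}\subset R^{(j)}$ by
\[
R^{(j)}_m=R[[t_0,\dots,t_m]]/(t_0+\dots+t_m-\pi^j),\qquad I^{(j)}_m=(t_0,\dots,t_m).
\]
Since $R$ is $\pi$-adically complete, $R^{(j)}_m$ is the power series ring over $R$ in
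any $m$ of the variables. It is $I^{(j)}_m$-adically complete, and $R^{(j)}/I^{(j)}$ is
the constant simplicial ring $R/\pi^j$. The substitution $t_i\mapsto\pi t_i$ turns
formal power series into restricted ones. So we have maps
\[
R\langle\Delta_{\pi^{j+1}}\rangle\to R^{(j+1)}\xrightarrow{t_i\mapsto\pi t_i}
R\langle\Delta_{\pi^j}\rangle\to R^{(j)},
\]
which yield an isomorphism of pro-simplicial $R$-algebras
\begin{equation}\label{eq:proiso}
\prolim{j}R\langle\Delta_{\pi^j}\rangle\cong\prolim{j}R^{(j)}.
\end{equation}

\begin{lem}\label{lem:resolution}
The map $R^{(j)}\to R/\pi^j$ is a weak equivalence, i.e.\ $I^{(j)}$ is contractible.
\end{lem}

\begin{proof}
Every variable $t_i$ is a non-zero divisor in $R^{(j)}_m$; for $m=0$ note that
$t_0=\pi^j$. The face map $d_i$ is surjective with kernel $(t_i)$, and it sends the
other variables to variables. Hence a cycle $z\in I^{(j)}_m$ of the normalized complex
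has the form $z=t_0\cdots t_mf$ with $f\in R^{(j)}_m$. This is also true for $m=0$.
Choose $g$ with $d_0g=f$. Then $y=t_1\cdots t_{m+1}g\in I^{(j)}_{m+1}$ satisfies
$d_0y=z$ and $d_iy=0$ for $i>0$.
\end{proof}

Let $C^{(j)}$ be the simplicial spectrum $[m]\mapsto C(R^{(j)}_m,I^{(j)}_m)$.

\begin{prop}\label{prop:levelwise}
For $e\in\{0,1\}$ and each $j$, the map
\[
\big|\tau_{\ge e}K(R^{(j)}[1/\pi])\big|\to\big|\tau_{\ge e}C^{(j)}\big|
\]
is an equivalence of spectra.
\end{prop}

\begin{proof}
The ideal $I^{(j)}_m$ lies in the Jacobson radical. So $\GL(R^{(j)})\to\GL(R/\pi^j)$ is
surjective with kernel $1+\Mat(I^{(j)})$, where $\Mat$ denotes finite matrices of
arbitrary size. As a simplicial set the kernel is a direct sum of copies of $I^{(j)}$,
hence contractible by Lemma~\ref{lem:resolution}. Thus
$|\BGL(R^{(j)})|\simeq\BGL(R/\pi^j)$.

The natural map $\BGL\to\Omega^\infty\tau_{\ge1}K$ is a homology isomorphism, and
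$\Omega^\infty$ commutes with realizations of connective spectra
\cite[Prop.~1.4.3.9]{HA}. Therefore
\[
\big|\tau_{\ge1}K(R^{(j)})\big|\to\tau_{\ge1}K(R/\pi^j)
\]
induces a homology isomorphism of connected infinite loop spaces, and so it is an
equivalence. Since $K_0(R^{(j)}_m,I^{(j)}_m)=0$ by Lemma~\ref{lem:low}, its fibre is
$|\tau_{\ge1}K(R^{(j)},I^{(j)})|$, which must vanish. By \eqref{eq:fibre} and the
vanishing of the relative $K_0$ and $K_{-1}$, this spectrum is also the fibre of the
map in the proposition, for both values of $e$.
\end{proof}

\subsection{The comparison}

We have $C^{(j)}_0=C(R,\pi^jR)$. The inclusion of the $0$-simplices and
Proposition~\ref{prop:levelwise} give
\begin{equation}\label{eq:theta}
\tau_{\ge e}\Kco(A;R)\to\prolim{j}\big|\tau_{\ge e}C^{(j)}\big|
\xleftarrow{\simeq}\prolim{j}\big|\tau_{\ge e}K(R^{(j)}[1/\pi])\big|.
\end{equation}
In view of \eqref{eq:proiso} we obtain maps
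\[
\theta_0\colon\tau_{\ge0}\Kco(A;R)\to\ka(A),\qquad
\theta_1\colon\tau_{\ge1}\Kco(A;R)\to\KGLa(A).
\]
They are compatible with each other and with the canonical maps from
$\tau_{\ge e}K(A)$. All arrows in \eqref{eq:theta} are natural in $R$ and linear over
$\tau_{\ge0}K(R)$. By Lemma~\ref{lem:bass}(ii), the Bass construction turns $\theta_1$
into a map
\[
\theta\colon\Kco(A;R)\to\Ka(A).
\]
None of this depends on $\pi$. Indeed, the towers can be indexed by all $s\in R$ which
are topologically nilpotent units in $A$, with transition maps $t_i\mapsto(s'/s)t_i$
for $s\mid s'$, and the powers of $\pi$ are cofinal among these.

\begin{thm}\label{thm:theta}
If $R$ is the $\pi$-adic completion of a good ring $B$, then $\theta_0$, $\theta_1$ and
$\theta$ are weak equivalences.
\end{thm}

\begin{proof}
Fix $m$ and $q$. By \eqref{eq:proiso}, (K4) and Proposition~\ref{prop:key},
\[
\prolim{j}\bar K_q(R^{(j)}_m)\cong\prolim{\phi_\pi}\bar K_q(B[t_1,\dots,t_m])
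\cong\bar K_q(B)\cong\bar K_q(R).
\]
Now $C^{(j)}_m$ is the cofibre of $\bar K(R^{(j)}_m)\to K(R/\pi^j)$. So the five lemma
shows that the degeneracy $C^{(j)}_0\to C^{(j)}_m$ induces isomorphisms on homotopy
pro-groups. In the first quadrant spectral sequence of pro-groups
\[
E^1_{mq}=\prolim{j}\pi_q\tau_{\ge e}C^{(j)}_m\Longrightarrow
\prolim{j}\pi_{m+q}\big|\tau_{\ge e}C^{(j)}\big|
\]
each row is therefore the complex of a constant simplicial object. Hence the first map
in \eqref{eq:theta} is an isomorphism on homotopy pro-groups, and $\theta_0$,
$\theta_1$ are weak equivalences.

The hypothesis on $R$ is inherited by $R\langle t\rangle$ and
$R\langle t^{\pm1}\rangle$. So $\theta_1$ is a weak equivalence for every ring which
occurs in the Bass construction, and $\theta$ is a weak equivalence as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ring $R$ is good, so Theorem~\ref{thm:theta} applies to it. It remains to pass to
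the colimit over the rings of definition. These form a directed set, and those
containing $R$ are cofinal. Such a ring $R_1$ lies in some $\pi^{-n}R$, so it is finite
over $R$. It is again good. This is clear in case $(*)$. In case $(\dagger)$ the scheme
$X$ is normal, so the elements of $R_1$ extend to functions on $X$, and the resulting
morphism $X\to\Spec(R_1)$ is as required.

Hence all the maps $\theta\colon\Kco(A;R_1)\to\Ka(A)$ are weak equivalences. So is
their colimit $\Kco(A)\to\Ka(A)$, and so is $\Kco(A;R)\to\Kco(A)$. The map on the
colimit is natural in $A$, because a continuous homomorphism of Tate rings sends each
ring of definition into a ring of definition.
\end{proof}

\begin{rmk}
Under $(\dagger)_A$, Theorem~\ref{thm:main} applies to every noetherian ring of
definition $R_2$. Indeed, $R_1=R\cdot R_2$ is finite over $R_2$, so
$X\to\Spec(R_1)\to\Spec(R_2)$ is proper.
\end{rmk}


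\section{Analytic \textit{KV}-theory}\label{sec:KV}

Let $G_j\subset\GL(A)$ be the normal subgroup of matrices which are joined to $1$ by a
$1$-simplex of $\GL(A\langle\Delta_{\pi^j}\rangle)$. Then
\[
\pi_1\big|\BGL(A\langle\Delta_{\pi^j}\rangle)\big|=\GL(A)/G_j .
\]
Put $\rho=\|\pi\|^{-j}$. If $\|(g-1)^n\|\rho^n\to0$, the geometric series shows that
$1+\pi^{-j}t_1(g-1)$ is invertible over $A\langle t_1\rangle$. It is a $1$-simplex with
vertices $1$ and $g$, so $\GL(A)_\rho\subset G_j$. On the other hand, $\GL(A)_\rho$
contains the elementary matrices, so it is normal, and it contains $1+A(1/\rho)$. We
obtain surjections
\begin{equation}\label{eq:surj}
K_1(A)/(1+A(1/\rho))\twoheadrightarrow\GL(A)/\GL(A)_\rho\twoheadrightarrow\GL(A)/G_j.
\end{equation}

\begin{prop}\label{prop:KV}
Let $A$ be as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] The map $\KVa_i(A)\to\ka_i(A)$ is an isomorphism for $i>0$.
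\item[(ii)] As $j$ varies, both maps in \eqref{eq:surj} are isomorphisms of pro-groups.
\end{itemize}
\end{prop}

\begin{proof}
(i) The map
\[
\big|\BGL(A\langle\Delta_{\pi^j}\rangle)\big|\to
\Omega^\infty\big|\tau_{\ge1}K(A\langle\Delta_{\pi^j}\rangle)\big|
\]
is a realization of acyclic maps. It is therefore a homology isomorphism for every
local system on the target, i.e.\ it is acyclic. Its kernel on $\pi_1$ is perfect, and
it is also abelian by \eqref{eq:surj}. So this kernel is trivial, and the map is an
equivalence. Thus $\KVa_i(A)\cong\KGLa_i(A)$. Via $\theta_1$ and $\theta_0$, the map
$\KGLa(A)\to\ka(A)$ corresponds to $\tau_{\ge1}\Kco(A;R)\to\tau_{\ge0}\Kco(A;R)$, so it
is an isomorphism on $\pi_i$ for $i>0$.

(ii) By (i), Theorem~\ref{thm:theta} and Corollary~\ref{cor:low}, the source and the
target of \eqref{eq:surj} are both isomorphic to $\ka_1(A)$ as pro-groups, compatibly
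with the surjections from $K_1(A)$. So the composite in \eqref{eq:surj} is an
isomorphism. Since both maps are epimorphisms, both are isomorphisms.
\end{proof}


\end{document}
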